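# A short proof of conjugacy separability for virtually special toral relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chagas, del Río and Zalesskii proved that a group is conjugacy separable if it has a finite-index subgroup that is a virtual retract of a compact special, toral relatively hyperbolic group. We give a short proof that treats elements of finite and infinite order together. It quotes no earlier theorem on conjugacy separability and uses no Farrell or profinite cohomology. It includes a short proof of Minasyan's theorem that right-angled Artin groups are hereditarily conjugacy separable.

## 1. Introduction

A group is *conjugacy separable* if any two non-conjugate elements remain non-conjugate in some finite quotient. A subgroup is a *virtual retract* if it is a retract of a subgroup of finite index. A group is *compact special* if it is the fundamental group of a compact special cube complex. It is *toral relatively hyperbolic* if it is torsion-free and hyperbolic relative to finitely many finitely generated abelian subgroups.

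We reprove the main theorem of Chagas, del Río and Zalesskii and its application to lattices [CRZ, Theorems 1.1 and 1.2].

**Theorem 1.** *Let $K$ be compact special and toral relatively hyperbolic. Let $G$ have a finite-index subgroup isomorphic to a virtual retract of $K$. Then $G$ is conjugacy separable.*

**Corollary 2.** *Standard arithmetic lattices of $\mathrm{SO}(1,n)$ are conjugacy separable.*

### Previous work

Minasyan [M] proved that virtual retracts of right-angled Artin groups are conjugacy separable. Conjugacy separability need not pass to finite extensions. Minasyan and Zalesskii [MZ] proved it for all virtually compact special hyperbolic groups. They handled elements of prime order using Brown's theorem on Farrell cohomology, cohomological goodness and profinite homology. Boggi and Zalesskii [BZ] later obtained related results for finite $p$-subgroups and their centralizers.

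The proof of Theorem 1 in [CRZ], the only one I know, quotes both [M] and [MZ]. It splits elements of infinite order into parabolic and hyperbolic ones, and uses cyclic subgroup separability and Osin's description of elementary subgroups. It treats torsion by a separate induction through centralizers and their central quotients, using a criterion of Chagas and Zalesskii [CZ] and a separability theorem of Groves and Manning.

### What is new

The new proof makes three simplifications.

1. One minimality argument (§2) replaces the case analysis of [CRZ]. It applies to every element, never passes to a quotient of a centralizer, and does not need centralizers to be compact special.
2. The long proof in [M] is replaced by a count of edges modulo 2 in a tree and one induction (§3).
3. The cohomological machinery of [MZ] is replaced by a Mayer–Vietoris sequence and a short calculation with cochains (§4).

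Several ideas are borrowed. Passing to the centralizer of a power comes from [CZ] and [MZ]. The use of HNN splittings and commuting retractions comes from [M]. Applying goodness to elements of prime order is the idea of [MZ], and the cochain calculation is modelled on P. A. Smith's fixed point theory.

### What is quoted

Besides textbook material, including residual finiteness of right-angled Artin groups, the proof of Theorem 1 uses four facts about subgroups. None of them concerns conjugacy in finite quotients.

**(F1)** [HW] A compact special group has a finite-index subgroup that is a virtual retract of a finitely generated right-angled Artin group.

**(F2)** [Hr, Theorems 1.4, 1.5 and 9.1] A subgroup of a toral relatively hyperbolic group is relatively quasiconvex if and only if it is finitely generated and undistorted. Such a subgroup is toral relatively hyperbolic.

**(F3)** [MO, Theorem 1.1] If a toral relatively hyperbolic group has only non-cyclic peripheral subgroups, then the fixed subgroup of each of its automorphisms is relatively quasiconvex. (Cyclic peripheral subgroups can always be discarded [DS, Corollary 1.14].)

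**(F4)** [CDW, Theorem 1.3] Relatively quasiconvex subgroups of a compact special, toral relatively hyperbolic group are virtual retracts.

## 2. Proof of Theorem 1

Write $x^\gamma=\gamma^{-1}x\gamma$. A hat denotes profinite completion, and a bar denotes closure in it. Let $\mathcal{VR}$ be the class of virtual retracts of finitely generated right-angled Artin groups.

We use the following elementary facts. Being a virtual retract is transitive, so $\mathcal{VR}$ is closed under taking virtual retracts, including finite-index subgroups. A virtual retract of a group $B$ is a virtual retract of every intermediate subgroup. If $R$ is a virtual retract of a residually finite group $B$, then $\overline R=\widehat R$ and $\overline R\cap B=R$. A homomorphism and its continuous extension are given the same name.

The next two propositions are proved in §3 and §4. Their statements also follow from [M] and [MZ], which we do not use.

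**Proposition A.** *Let $H\in\mathcal{VR}$, $x\in H$ and $\gamma\in\widehat H$. If $x^\gamma\in H$, then $\gamma\in\overline{C_H(x)}\,H$.*

**Proposition B.** *Let $L\in\mathcal{VR}$ and $\gamma\in\widehat L$, and let $\varphi\in\operatorname{Aut}L$ satisfy $\varphi^p=1$ with $p$ prime. If $\gamma^{-1}\varphi(\gamma)\in L$, then $\gamma\in\overline{\operatorname{Fix}\varphi}\,L$.*

*Proof of Theorem 1.* By (F1), $G$ has a finite-index normal subgroup $H\in\mathcal{VR}$ that is a virtual retract of $K$. In particular $G$ is residually finite.

First, $C_H(g)$ is a virtual retract of $H$ for every $g\in G$. Indeed, $H$ is finitely generated and undistorted in $K$, so it is toral relatively hyperbolic by (F2). The group $C_H(g)$ is the fixed subgroup of an automorphism of $H$. By (F3) and (F2) it is finitely generated and undistorted in $H$, hence in $K$. By (F2) and (F4) it is a virtual retract of $K$, hence of $H$. This is our only use of relative hyperbolicity.

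Now let $g,g'\in G$ be conjugate in every finite quotient. By compactness, $g'=g^\gamma$ for some $\gamma\in\widehat G$. We may multiply $\gamma$ on the right by elements of $G$, since this only replaces $g'$ by a conjugate. So assume $\gamma\in\overline H$. Proposition A, applied to $x=g^{[G:H]}$, shows that
$$\gamma\in\overline{C_H(g^m)}\,G$$
for some $m\ge1$. Take the least such $m$, put $L=C_H(g^m)$, and adjust $\gamma$ so that $\gamma\in\overline L=\widehat L$.

Suppose that $m=kp$ with $p$ prime. The automorphism $\varphi(l)=g^klg^{-k}$ of $L$ satisfies $\varphi^p=1$ and $\operatorname{Fix}\varphi=C_H(g^k)$. Moreover
$$\gamma^{-1}\varphi(\gamma)=(g^\gamma)^kg^{-k}\in\overline L\cap G=L.$$
Proposition B gives $\gamma\in\overline{C_H(g^k)}\,G$, contradicting minimality. Hence $m=1$, so $\gamma$ centralizes $g$ and $g'=g$. ∎

## 3. Proof of Proposition A

Let $A$ be the right-angled Artin group of a finite graph with vertex set $V$. Let $\operatorname{lk}v$ be the set of neighbours of $v$, so $v\notin\operatorname{lk}v$. For $S\subseteq V$, let $A_S=\langle S\rangle$, and let $\rho_S:A\to A_S$ be the retraction that kills $V\setminus S$. Then $\rho_S(\overline{A_U})=\overline{A_{S\cap U}}$ for all $U\subseteq V$.

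For each $v$, the group $A$ is the HNN extension of $A_{V\setminus v}$ whose stable letter $v$ centralizes $A_{\operatorname{lk}v}$. Let $T_v$ be the Bass–Serre tree. Its vertex set is $A/A_{V\setminus v}$, its edge set is $A/A_{\operatorname{lk}v}$, and $A$ acts without inversions.

**Lemma 3.** *Every $z\in A\setminus\{1\}$ acts without fixed points on some $T_v$.*

*Proof.* If $z$ fixes a point of $T_v$, then it is conjugate into $A_{V\setminus v}$, and so it is conjugate to $\rho_{V\setminus v}(z)$. If this holds for every $v$, then $z$ is conjugate to its image under the composite of all these retractions. That image is $1$. ∎

**Lemma 4.** *Let $v\in V$, $x\in A$ and $\gamma\in\widehat A$, and suppose $y=x^\gamma\in A$.*

*(a) If $\gamma\in\overline{A_{V\setminus v}}$ and $x\notin A_{V\setminus v}$, then $\gamma\in A\,\overline{A_{\operatorname{lk}v}}\,A$.*

*(b) If $x$ has no fixed point in $T_v$, then $\gamma\in\overline{\langle x\rangle}\,A\,\overline{A_{\operatorname{lk}v}}\,A$.*

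*Proof.* Let $\mathcal E$ be the edge set of $T_v$, and let $o$ be the base vertex, with stabilizer $A_{V\setminus v}$. Let $d(g)\in\mathbb F_2[\mathcal E]$ be the sum of the edges of the segment $[o,go]$. Then $d(gh)=d(g)+g\,d(h)$.

Let $N$ range over the finite-index normal subgroups of $A$, and let $d_N(g)$ be the image of $d(g)$ in $\mathbb F_2[N\backslash\mathcal E]$. The map $g\mapsto(d_N(g),gN)$ is a homomorphism to the finite group $\mathbb F_2[N\backslash\mathcal E]\rtimes A/N$, so it extends to $\widehat A$. From $x\gamma=\gamma y$ we get
$$d_N(x)+x\,d_N(\gamma)=d_N(\gamma)+\gamma\,d_N(y).\tag{1}$$

Edge stabilizers are retracts, so they are closed in the profinite topology. Hence any finite set of edges injects into $N\backslash\mathcal E$ for all sufficiently small $N$.

Let $D$ be the set of elements of $A$ that carry some edge of $[o,yo]$ to an edge of $[o,xo]$. It is a finite union of sets $uA_{\operatorname{lk}v}w$ with $u,w\in A$. So $\overline D\subseteq A\,\overline{A_{\operatorname{lk}v}}\,A$.

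(a) Here $d_N(\gamma)=0$ and $d(x)\ne0$. For all small $N$, equation (1) gives $\gamma\,d_N(y)=d_N(x)\neq0$, and so $\gamma\in\overline ND$. Therefore $\gamma\in\overline D$.

(b) Choose a finite-index normal subgroup $M$ of $A$ such that consecutive edges of the axis of $x$ lie in different $M$-orbits. Up to translation by $x$, these are finitely many conditions. Replacing $x$ and $y$ by the same positive power, we may assume $x\in M$.

Let $Y=M\backslash T_v$. Projecting $[o,go]$ to $Y$ defines a homomorphism $\theta:M\to\pi_1Y$. The axis projects without backtracking, so $\theta(x)\ne1$. Thus $\theta(x)$ survives in a finite $2$-group quotient of the free group $\pi_1Y$. The preimage of the cyclic group it generates there defines a finite cover $Y'\to Y$. In this cover, $\theta(x)$ lifts to a loop that is non-zero in $H_1(Y';\mathbb F_2)$.

Put $M'=\theta^{-1}(\pi_1Y')$, a finite-index subgroup containing $x$. The projection $T_v\to Y$ lifts to an $M'$-invariant map $T_v\to Y'$, which sends $d(x)$ to this non-zero cycle. So $d(x)$ has non-zero image in $\mathbb F_2[M'\backslash\mathcal E]$.

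Now take any $N\le M'$ and project (1) to $\mathbb F_2[N\langle x\rangle\backslash\mathcal E]$. The terms $x\,d_N(\gamma)$ and $d_N(\gamma)$ cancel. So $\gamma\,d_N(y)$ and $d_N(x)$ have the same image, which is non-zero because $N\langle x\rangle\le M'$. Hence $\gamma\in\overline N\langle x\rangle D$ for all small $N$, and therefore $\gamma\in\overline{\langle x\rangle}\,\overline D$. ∎

*Proof of Proposition A.* First let $H=A$. We prove the statement for all $x\in A$ and $\gamma\in\overline{A_S}$, by induction on $|S|$. The case $S=\emptyset$ is trivial. For the inductive step it is enough to show that
$$\gamma\in\overline{C_A(x)}\,A\,\overline{A_U}\,A\quad\text{for some }U\subsetneq S.\tag{2}$$
Indeed, write $\gamma=cu\eta w$ accordingly. Then $(x^u)^\eta\in A$, so by induction $\eta\in\overline{C_A(x^u)}\,A=u^{-1}\overline{C_A(x)}\,A$. This gives $\gamma\in\overline{C_A(x)}\,A$.

Let $S^\perp=\{v\in V:S\subseteq\operatorname{lk}v\}$. Suppose first that $x\notin A_{V\setminus v}$ for some $v\notin S\cup S^\perp$. Lemma 4(a) gives $\gamma\in A\,\overline{A_{\operatorname{lk}v}}\,A$. Applying $\rho_S$, which fixes $\gamma$, gives (2) with $U=S\cap\operatorname{lk}v$.

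Otherwise $x$ is fixed by $\rho_{V\setminus v}$ for every $v\notin S\cup S^\perp$, so $x\in A_{S\cup S^\perp}=A_S\times A_{S^\perp}$. Thus $z=\rho_S(x)$ commutes with $x$. If $z=1$, then $\gamma\in\overline{A_S}\subseteq\overline{C_A(x)}$ and we are done.

If $z\neq1$, then $z$ has no fixed point in some $T_v$, by Lemma 3. Necessarily $v\in S$. Since $z^\gamma=\rho_S(x^\gamma)\in A$, Lemma 4(b) gives $\gamma\in\overline{\langle z\rangle}\,A\,\overline{A_{\operatorname{lk}v}}\,A$. Applying $\rho_S$ again gives (2) with $U=S\cap\operatorname{lk}v$. This completes the induction.

In general, let $r:B\to H$ be a retraction, where $B$ has finite index in $A$. We have shown that $\gamma\in\overline{C_A(x)}\,A=\overline{C_B(x)}\,A$. Write $\gamma=cu$ accordingly. Then $u\in\overline B\cap A=B$, and
$$\gamma=r(\gamma)=r(c)\,r(u)\in\overline{C_H(x)}\,H.\qquad∎$$

## 4. Proof of Proposition B

All cochains and cohomology groups in this section have coefficients in $\mathbb F_p$. The first lemma is a form of the known goodness of right-angled Artin groups (see [GJZ], [L], [MZ]). We include the standard argument.

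**Lemma 5.** *If $L\in\mathcal{VR}$ and $j\ge1$, then every class in $H^j(L)$ vanishes on some finite-index subgroup.*

*Proof.* For a group $B$, put $\mathcal H^j(B)=\varinjlim H^j(N)$, where $N$ runs over the finite-index normal subgroups. This is functorial in $B$ and is unchanged on passing to a finite-index subgroup. So it suffices to show that $\mathcal H^j(A)=0$ for $A$ as in §3.

For every group $\mathcal H^1=0$, because a homomorphism to $\mathbb F_p$ vanishes on its kernel. For $j\ge2$, use induction on $|V|$, the case $V=\emptyset$ being trivial. The action of $N$ on a tree $T_v$ gives an exact Mayer–Vietoris sequence, natural in $N$:
$$\bigoplus_eH^{j-1}(N_e)\longrightarrow H^j(N)\longrightarrow\bigoplus_wH^j(N_w).$$
Here $e$ and $w$ represent the finitely many orbits of edges and vertices. The stabilizers are conjugates of $N\cap A_{\operatorname{lk}v}$ and $N\cap A_{V\setminus v}$. Since $A_{\operatorname{lk}v}$ and $A_{V\setminus v}$ are retracts, these intersections are cofinal among their finite-index subgroups. By induction the outer terms vanish in the direct limit, and so does the middle term. ∎

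**Lemma 6.** *Let $E=L\rtimes\langle a\rangle$, where $L\in\mathcal{VR}$ and $a$ has prime order $p$. Then $E$ has a finite-index normal subgroup $N\le L$ such that every element of order $p$ in $Na$ is $L$-conjugate to $a$.*

*Proof.* **The space.** By Lemma 3, $L$ acts freely on a finite product of trees $X_0$. Let $E$ act on $X=X_0^{\,p}$, with coordinates indexed by $i\in\mathbb Z/p$, by
$$(l\cdot x)_i=(a^{-i}la^i)\,x_i\quad(l\in L),\qquad(a\cdot x)_i=x_{i-1}.$$
Every $b\in La$ of order $p$ fixes a vertex, namely $(a^{-i}b^ix_0)_i$ for any vertex $x_0$ of $X_0$.

Subdivide $X$ barycentrically. It is then a finite-dimensional contractible simplicial complex, and stabilizers of simplices fix them pointwise. So the simplices with non-trivial stabilizer form a subcomplex $\Sigma$. Since $L$ acts freely, each non-trivial stabilizer has order $p$ and contains exactly one element of $La$.

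**Two cochain complexes.** Let $P^*$ consist of the cochains on $X$ that are invariant under some finite-index subgroup of $L$. The cochains invariant under a given such subgroup compute its cohomology, and that subgroup lies in $\mathcal{VR}$. So Lemma 5 says that $P^*$ is exact in positive degrees.

Let $Q^*\subseteq P^*$ consist of the $L$-invariant cochains that vanish on $\Sigma$. Put
$$\tau=1-a,\qquad\nu=1+a+\dots+a^{p-1},$$
so that $\tau\nu=0$. The group $\langle a\rangle$ freely permutes the $L$-orbits of simplices not in $\Sigma$. Hence on each $Q^j$ we have $\ker\tau=\operatorname{im}\nu$ and $\ker\nu=\operatorname{im}\tau$.

**Claim.** *For $j\ge1$ and $\alpha\in\{\tau,\nu\}$, every cocycle in $\alpha Q^j$ lies in $\delta(\alpha P^{j-1})$.*

This is trivial for $j>\dim X$, and we use downward induction. Let $\{\alpha,\beta\}=\{\tau,\nu\}$, and let $\alpha u$ be a cocycle with $u\in Q^j$. Then $\alpha\,\delta u=0$, so $\delta u$ is a cocycle in $\beta Q^{j+1}$. By induction, $\delta u=\delta(\beta w)$ for some $w\in P^j$. By exactness, $u-\beta w=\delta w'$ for some $w'\in P^{j-1}$. Hence $\alpha u=\delta(\alpha w')$, which proves the claim.

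**Conclusion.** For a vertex $y$, put $f(y)=1$ if $y$ is fixed by an $L$-conjugate of $a$, and $f(y)=0$ otherwise. This $0$-cochain is $E$-invariant. The two ends of an edge of $\Sigma$ have the same stabilizer, so $\delta f\in Q^1$. Since $\tau\,\delta f=0$, we have $\delta f\in\nu Q^1$. By the claim and the connectedness of $X$,
$$f=\nu w+\text{constant},$$
where $w$ is invariant under some finite-index normal subgroup $N\le L$ of $E$.

Let $b\in Na$ have order $p$, and let $y$ be a vertex fixed by $b$. Then $a$ preserves the orbit $Ny$, so $(\nu w)(y)=p\,w(y)=0$. Thus $f(y)$ equals the constant. Taking $b=a$ shows that the constant is $1$. So in general $y$ is fixed by an $L$-conjugate of $a$. This conjugate equals $b$, because only one element of $La$ fixes $y$. ∎

*Proof of Proposition B.* Form $E=L\rtimes\langle a\rangle$, where $a$ has order $p$ and $ala^{-1}=\varphi(l)$. Let $M\le L$ be any finite-index normal subgroup of $E$. Then
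$$\mu\in\overline M\ \text{ and }\ a^\mu\in E\quad\Longrightarrow\quad a^\mu\text{ is $M$-conjugate to }a.\tag{3}$$
To see this, take $N$ from Lemma 6 applied to $M\rtimes\langle a\rangle$, and choose $m\in M$ with $\mu m\in\overline N$. Then $a^{\mu m}$ has order $p$ and lies in $\overline Na\cap E=Na$, so it is $M$-conjugate to $a$.

By hypothesis, $a^\gamma=\gamma^{-1}\varphi(\gamma)\,a\in E$. By (3) with $M=L$, we may multiply $\gamma$ on the right by an element of $L$ so that $a^\gamma=a$.

Now let $M$ be arbitrary, and choose $l\in L$ with $\gamma l\in\overline M$. By (3), $a^l=a^{\gamma l}=a^m$ for some $m\in M$. Then $ml^{-1}\in C_L(a)=\operatorname{Fix}\varphi$ and $\gamma\in\overline M\,ml^{-1}$. As this holds for every $M$, we get $\gamma\in\overline{\operatorname{Fix}\varphi}$. ∎

This completes the proof of Theorem 1.

## 5. Arithmetic lattices

*Proof of Corollary 2.* We check the hypothesis of Theorem 1, using the same cubulation results as [CRZ]. Let $\Gamma$ be a standard arithmetic lattice. If $\Gamma$ is cocompact, then it is hyperbolic, and it is virtually compact special by [BHW, Theorem 1.10]. So Theorem 1 applies.

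Suppose that $\Gamma$ is not cocompact. We use [PS, Lemma 6.3 and Theorem 7.4], numbered as in [CRZ]; see also the introduction of [Z]. By these results, some finite-index subgroup $\Gamma_0\le\Gamma$ is a virtual retract of a virtually compact special group $\Gamma'$. The group $\Gamma'$ is obtained from $\Gamma_0$ by amalgamating a finitely generated free abelian group along each cusp subgroup. By Dahmani's combination theorem [D, Theorem 0.1], it is hyperbolic relative to these abelian groups.

Let $K\le\Gamma'$ be compact special of finite index. Then $K$ is toral relatively hyperbolic, and $\Gamma_0\cap K$ is a virtual retract of $K$ that has finite index in $\Gamma$. So Theorem 1 applies again. ∎
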